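# Spinor Representations of Quantum Affine Algebras and a Quantum Symmetric Space Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A compact symmetric space $G/K$ gives a spinor representation of the affine Lie algebra of $K$. We decide when this representation has a quantum version in which the fermions are intertwiners obeying R-matrix commutation relations. For irreducible $G/K$, it has one if and only if $G/K$ is a sphere, a complex Grassmannian or a group $SU(n)$. The Grassmannians give quantum affine Clifford algebras for $U_q(\hat{\mathfrak{gl}}(n))$ at every positive level. The groups $SU(n)$ give a quantization of the adjoint fermions. All other spaces are excluded by the q-KZ equation.

## I. Introduction

Free fermions with values in an orthogonal module $\mathfrak p$ of a reductive Lie algebra $\mathfrak k$ carry a representation of $\hat{\mathfrak k}$. This is the spinor construction of [F] and [KP]. Goddard, Nahm and Olive [GNO] proved that the currents account for the whole energy operator exactly when $\mathfrak p$ is the isotropy module of a symmetric space $G/K$. In these cases the fermions are simply intertwiners between irreducible highest weight modules.

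Highest weight modules survive the passage to quantum groups [L], and so do their intertwiners [FR]. Hayashi [H] realized the Chevalley generators on fermionic Fock spaces. Ding and Frenkel [DF] proposed to take the intertwiners themselves as the quantum fermions. Ding carried this out at level one for $U_q(\hat{\mathfrak{gl}}(n))$ [Di1] and $U_q(\hat{\mathfrak o}(N))$ [Di2], where the R-matrix replaces anticommutativity.

The paper [Di1] closes with the expectation that this method will deform vertex operator algebras in general. Axioms for such deformations were given later, for instance in [EK]. The first test of the method is the list of free fermion theories in [GNO]. To our knowledge, the only entries settled so far are the two level one cases, which belong to the complex projective spaces and the spheres. We settle the whole list. The notion of quantum spinor representation, which follows [Di1], is made precise in Definition 1.1.

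**Main Theorem.** *Let $G/K$ be an irreducible, simply connected, compact symmetric space, and fix the deformation parameter $0<p<1$. A quantum spinor representation for $G/K$ exists if and only if $G/K$ is a sphere, a complex Grassmannian, or a group $SU(n)$.*

For the Grassmannians we start from the q-wedges of [KMS], [TU] and [U], which supply the creation operators. We add annihilation operators, modelled on the twisted derivations of braided algebras, and obtain a Clifford algebra with rational structure functions. At level one, such a cancellation of the infinite products was anticipated in [Di1].

For $SU(n)$ the fermion is an odd involution of the tensor product of the Fock space with the vector representation. Its commutation relation comes from an identity for the elliptic face weights of [JMO]. This identity is an elliptic relative of the Hecke–Clifford structure found by Edie-Michell and Snyder for the undeformed conformal embedding [ES], [EW]. We also use the idea of [JM] that type I intertwiners should be treated as isomorphisms. A different classification, of finite dimensional quantum symmetric algebras, is given in [Z].

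Section 1 contains the definitions and the facts we need about intertwiners. Section 2 proves nonexistence. Section 3 treats the Grassmannians, and Section 4 treats $SU(n)$ and completes the proof.

## 1. Intertwiners and Quantum Spinor Representations

Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the complexified Cartan decomposition, and let $\mathfrak k_a$ be the simple ideals of $\mathfrak k$. Either $\mathfrak k$ is semisimple and $\mathfrak p$ is irreducible, or $G/K$ is Hermitian. In the Hermitian case $\mathfrak k$ has a one dimensional center, and $\mathfrak p$ is the sum of two dual irreducible modules of charges $\pm1$.

Normalize the form on $\mathfrak k_a$ so that long roots have square length 2, and let $h_a$ be the dual Coxeter number. The spinor Fock space
$$F^{cl}=\Lambda\big(\mathfrak p\otimes t^{-1/2}\mathbb C[t^{-1}]\big)$$
has level $k_a$ for $\hat{\mathfrak k}_a$, where $\operatorname{tr}_{\mathfrak p}(xy)=2k_a(x,y)$. By [GNO] it is a sum of irreducible highest weight modules, each graded by its conformal weight operator $L_0$. Its parts of degree $0,\frac12,1$ are $\mathbb C|0\rangle$, $\mathfrak p$ and $\Lambda^2\mathfrak p$.

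The Killing form of $\mathfrak g$ restricts to $2(k_a+h_a)(\ ,\ )$ on $\mathfrak k_a$. A deformation of $\mathfrak k$ with respect to this form therefore has one parameter $p$. We take $0<p<1$ and real numbers $q_a$ such that
$$p_a:=q_a^{2(k_a+h_a)}\in\{p,\,p^{-1}\}.\tag{1.1}$$
Let $U=\bigotimes_aU_{q_a}(\hat{\mathfrak k}_a)$, without derivations, with coproduct
$$\Delta(e_i)=e_i\otimes1+K_i\otimes e_i,\qquad \Delta(f_i)=f_i\otimes K_i^{-1}+1\otimes f_i .$$
Reversing the coproduct is equivalent to inverting $q_a$, so (1.1) allows either coproduct on each factor. In the Hermitian case we also have a Heisenberg algebra with generators $B_m$, $m\ne0$, commuting with $U$.

Let $F$ be the sum of irreducible modules with the same highest weights, charges and degrees as the summands of $F^{cl}$. It has the same character as $F^{cl}$ [L], [T].

A simple finite dimensional $U$-module $W$ of type 1 and highest weight $\lambda$ will be called a *minimal deformation* of the $\mathfrak k$-module of highest weight $\lambda$ if each weight $\lambda-\alpha_i$ has multiplicity at most one. This holds whenever $W$ is irreducible under the finite type subalgebra $U_q(\mathfrak k)$. It also allows larger modules, which are needed when the classical module has no affinization of the same dimension.

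A *field* with values in $W$ is an intertwiner
$$\psi(z)=\sum_{m\in\mathbb Z+1/2}\psi_mz^{-m}:\ F\longrightarrow F\otimes W_z ,$$
where $\psi_m$ lowers the degree by $m$. In the Hermitian case we require that $\psi$ change the charge by $\pm1$, and that $[B_m,\psi(z)]$ be a scalar multiple of $z^m\psi(z)$.

Two fields $\psi,\psi'$ are *local* if the matrix elements of their two products continue meromorphically and satisfy
$$\psi'(z)\psi(w)=S(x)\,\psi(w)\psi'(z),\qquad x=w/z,\tag{1.2}$$
for some meromorphic matrix $S(x):W\otimes W'\to W'\otimes W$ on $\mathbb C^\times$.

**Definition 1.1.** A *quantum spinor representation* consists of a choice of the $q_a$ and, for each irreducible summand of $\mathfrak p$, a field with values in a minimal deformation of that summand. These must satisfy:

(a) Any two of the fields, equal or not, are local.

(b) $F$ is irreducible under $U$, the $B_m$ and the fields.

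(c) Let $\psi,\psi'$ belong to dual summands, so that $\psi'=\psi$ outside the Hermitian case. Then $\langle0|\psi'_{1/2}\psi_{-1/2}|0\rangle\ne0$, and $\langle v|\psi'_{-1/2}\psi_{-1/2}|0\rangle\neq0$ for every highest weight vector $v$ of degree 1 and charge 0.

Here $\langle v|$ is the linear form dual to $v$. The classical fermions satisfy all three conditions.

We use the following standard facts.

*Leading terms* [DJO]. An intertwiner $V(\mu)\to V(\lambda)\otimes W_z$ is determined by its matrix element between the highest weight vectors. The possible matrix elements are the vectors $v\in W$ of weight $\mu-\lambda$ with $e_i^{\lambda(h_i)+1}v=0$ for all $i$. In particular, the component of a field between two summands of $F$ is a sum of tensor products of intertwiners for the simple factors, multiplied in the Hermitian case by a bosonic vertex operator.

*R-matrices* [Ka]. For simple $W,W'$, the module $W_w\otimes W'_z$ is absolutely irreducible over $\mathbb C(z,w)$. The normalized intertwiner $\check R(x):W_w\otimes W'_z\to W'_z\otimes W_w$ is rational in $x$, and it is regular and invertible at $0$ and $\infty$. It is the tensor product of the matrices $\check R_a(x)$ of the simple factors.

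*The q-KZ equation* [FR], [IIJMNT]. Consider one simple factor, and normalize intertwiners by $\Phi(z)=z^{L_0}\Phi(1)z^{-L_0}$. For fixed $z$, the two-point function $\Psi(x)=\langle\nu|\Phi'(z)\Phi(w)|\lambda\rangle$ satisfies
$$\Psi(p_ax)=s(x)\,\check R_a(p_ax)\,K\,\Psi(x).\tag{1.3}$$
Here $s(x)\check R_a(p_ax)$ is the image of the universal R-matrix, and $s$ is an invertible power series depending only on $W$ and $W'$. The constant matrix $K$ is invertible and does not depend on the intermediate module.

**Lemma 1.1.** *If the products in (1.2) are nonzero, then $S(x)$ is a scalar multiple of $\check R(x)$.*

**Proof.** Apply an element of $U$ to a matrix element of either product. The result is a combination of other matrix elements, given by the same formula for both products. Hence the matrix elements of $\psi(w)\psi'(z)$ span a submodule over the field of meromorphic functions, and $S$ commutes with $U$ on it. By irreducibility this submodule is everything, and the intertwiner is unique up to a scalar. ∎

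**Lemma 1.2.** *Suppose that $W$ and $W'$ are irreducible under $U_q(\mathfrak k)$. Then $\psi(w)|0\rangle$ lies in one summand $F'$ of $F$, of lowest degree $\frac12$. Each coefficient in (c) is nonzero provided that the two components of the fields through which it passes are nonzero.*

**Proof.** The first claim follows from the description of leading terms. A nonzero component induces a nonzero $U_q(\mathfrak k)$-homomorphism on the subspaces of lowest degree, and these subspaces are irreducible. So the coordinates of $\psi_{-1/2}|0\rangle$ span the lowest subspace of $F'$, on which the second homomorphism is nonzero. The resulting invariant vector pairs nontrivially with the highest weight form. ∎

## 2. The Obstruction

Let $\Sigma\subset\mathbb C^\times$ be the set of poles of the matrices $\check R_a(x)^{\pm1}$.

**Definition 2.1.** The pair $(W,W')$ is *narrow* if $\Sigma$ lies in an open annulus $cp^{1/2}<|x|<cp^{-1/2}$.

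For a narrow pair, each orbit $x\,p^{\mathbb Z}$ meets $\Sigma$ at most once.

**Theorem 2.1.** *Let $\psi,\psi'$ be local fields belonging to dual summands of $\mathfrak p$, and suppose that $(W,W')$ is narrow. Suppose that $F$ has a highest weight vector $v$ of degree 1, charge 0 and weight $\nu$, such that the $U_q(\mathfrak k)$-module dual to the one of highest weight $\nu$ occurs once in $W'\otimes W$. Then condition (c) fails.*

**Proof.** Assume (c). The vacuum is $U_q(\mathfrak k)$-invariant, so $\langle v|\psi'(z)\psi(w)|0\rangle$ lies on the lowest weight line $\mathbb C\omega$ of that unique copy. Write
$$\langle0|\psi'(z)\psi(w)|0\rangle=A(x),\qquad \langle v|\psi'(z)\psi(w)|0\rangle=zB(x)\,\omega .$$
Both $A$ and $B$ are $x^{1/2}$ times a power series, and (c) says that $B$ has order exactly $\frac12$. So the vector $r(x)=A(x)/B(x)$ is holomorphic at $0$. It is meromorphic on $\mathbb C$ and is not zero. Define $r'$ in the same way for the opposite order of the fields.

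Let $T_a(x)$ be $\check R_a(x)$ divided by its eigenvalue on the line in question, and put $T=\bigotimes_aT_a$. The matrices $T_a^{\pm1}$ are holomorphic on $\mathbb P^1\setminus\Sigma$. By (1.2) and Lemma 1.1,
$$r(x)=x^{-1}\,T(x)\,r'(1/x).$$
Thus $r$ is a rational function, regular at $0$ and vanishing at $\infty$.

We now apply (1.3) to $A$ and to $B$. In the quotient the series $s(x)$ cancels. So does the bosonic factor, which depends only on the charges. For each simple factor, $B$ satisfies a scalar first order equation, so $B$ is a product over the factors. Hence $r$ is a sum of tensors $\bigotimes_ar_a$ with
$$r_a(p_ax)=T_a(p_ax)K_a\,r_a(x),$$
where the constant invertible matrices $K_a$ are the same in all terms.

If $p_a=p$, put $\tilde r_a=r_a$. If $p_a=p^{-1}$, put $\tilde r_a=T_a^{-1}r_a$; the equation then becomes
$$\tilde r_a(px)=T_a(px)^{-1}K_a^{-1}\tilde r_a(x).$$
The resulting vector $\tilde r$ is again nonzero, rational, regular at $0$ and zero at $\infty$. It satisfies
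$$\tilde r(px)=Q(px)\,\tilde r(x),$$
where $Q^{\pm1}$ are holomorphic on $\mathbb C^\times\setminus\Sigma$.

If $px\notin\Sigma$, then $x$ is a pole of $\tilde r$ exactly when $px$ is. Since each orbit meets $\Sigma$ at most once, a single pole in $\mathbb C^\times$ would force infinitely many. So $\tilde r$ is a polynomial vanishing at $\infty$. Hence $\tilde r=0$, a contradiction. ∎

For the rest of this section, $G/K$ is not a sphere, a complex Grassmannian or $SU(n)$. Let $\lambda$ be the highest weight of a summand of $\mathfrak p$. We take two facts from Cartan's list:

- On each simple factor, $\lambda$ is a multiple $m\omega_i$ of a fundamental weight.
- In the Hermitian case there is only one simple factor.

**Lemma 2.1.** *The pair $(W,W')$ is narrow.*

**Proof.** Fix a simple factor. By minimality and the classification for $U_q(\hat{\mathfrak{sl}}(2))$ [CP], the roots of the Drinfeld polynomial form a single string. So the corresponding factor of $W$ is a subquotient of a tensor product of $m$ fundamental modules. Their parameters are a constant times
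$$q_i^{m-1},\ q_i^{m-3},\ \dots,\ q_i^{1-m},\qquad q_i=q_a^{(\alpha_i,\alpha_i)/2}.$$
The same holds for $W'$.

The R-matrix of two fundamental modules is regular and invertible unless the absolute value of the ratio of their parameters lies between $|q_a|^{h_a}$ and $|q_a|^{-h_a}$ [FM, Theorem 6.7]. Regularity and invertibility pass to tensor products and their subquotients. Thus the poles of $\check R_a^{\pm1}$ satisfy
$$\big|\log|x/c|\big|\le\big(h_a+(m-1)(\alpha_i,\alpha_i)\big)\,\big|\log|q_a|\big| .$$
If $W'=W$, then $c=1$ for every $a$. Otherwise there is only one $a$. By (1.1), it therefore suffices to show that $(m-1)(\alpha_i,\alpha_i)<k_a$.

The $\alpha_i$-string through $\lambda$ contributes $m(m+1)(m+2)/3$ to $\operatorname{tr}_{\mathfrak p}(h_i^2)=8k_a/(\alpha_i,\alpha_i)$. Hence
$$k_a\ge(\alpha_i,\alpha_i)\,\frac{m(m+1)(m+2)}{24}.$$
This gives the claim unless $m=2$ and $\mathfrak p$ has no other nontrivial $\alpha_i$-string. A neighbouring node $j$ would produce such a string, through $\lambda-\alpha_i-\alpha_j$. A second simple factor or a second summand would produce one too. The exception is therefore $\mathfrak k=\mathfrak p=\mathfrak{sl}(2)$, which is the sphere $S^3$. ∎

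**Lemma 2.2.** *There is a vector $v$ as in Theorem 2.1.*

**Proof.** Consider an irreducible component of $\Lambda^2\mathfrak p$ that is not isomorphic to a summand of $\mathfrak k$. It is killed by $\mathfrak k\otimes t$ and by the higher modes, because the degree zero part is trivial. It therefore gives a highest weight vector of degree 1.

In the Hermitian case take $\nu=\lambda+\lambda^*$. It has charge 0 and multiplicity one. Among the Hermitian spaces, it is a root only for the projective spaces.

Otherwise take $\nu=2\lambda-\alpha_i$ with $\lambda(h_i)>0$. This weight occurs in $\Lambda^2\mathfrak p$ as the weight of the singular vector $v_\lambda\wedge f_iv_\lambda$. By minimality, this component and its dual each occur once in $W\otimes W$.

It remains to choose $i$ so that $\nu$ is not a highest root. The equation $2\lambda-\alpha_i=\theta$ has the following solutions:

- the vector modules of the orthogonal algebras;
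- the modules $\mathbb C^7$ of $G_2$ and $\mathbb C^8$ of $\mathfrak o(7)$;
- the module $\mathbb C^{2n}\otimes\mathbb C^2$ of $\mathfrak{sp}(2n)\oplus\mathfrak{sl}(2)$, with $\alpha_i$ in $\mathfrak{sl}(2)$.

The first are the spheres. The second are not isotropy modules of symmetric spaces. In the third case $n=1$ gives $S^4$, and for $n>1$ we choose $\alpha_i$ in $\mathfrak{sp}(2n)$ instead. ∎

**Corollary 2.1.** *No quantum spinor representation exists outside the three families of the Main Theorem.*

## 3. Quantum Affine Clifford Algebras of Arbitrary Level

Let $G/K$ be the Grassmannian of $n$-planes in $\mathbb C^{n+\ell}$. The levels of $\hat{\mathfrak{sl}}(n)$ and $\hat{\mathfrak{sl}}(\ell)$ are $\ell$ and $n$. Take $q=p^{1/2(n+\ell)}$ and
$$U=U_q(\hat{\mathfrak{sl}}(n))\otimes U_{-1/q}(\hat{\mathfrak{sl}}(\ell)),\qquad W=\mathbb C^n\otimes\mathbb C^\ell,\qquad E=W[z,z^{-1}].$$
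We call $m$ the *mode* of $ez^m\in E$. In this section finite dimensional modules are written to the left of $F$. This reverses the coproduct, which (1.1) allows.

Let $\hat H_r$ be the affine Hecke algebra, normalized by
$$T_i-T_i^{-1}=\epsilon=q-q^{-1},\qquad T_iX_iT_i=X_{i+1}.$$
Other conventions replace $q$ by $q^{-1}$, which changes nothing below. The finite Hecke algebra $H_r$ is semisimple. Its generators act on the right on $(\mathbb C^n)^{\otimes r}$ by matrices $A_i$, and on the left on $(\mathbb C^\ell)^{\otimes r}$ by matrices $A_i'$. On the square of a highest weight vector their eigenvalues are $q$ and $-q^{-1}$ respectively. Put
$$\Lambda^r=(\mathbb C^n)^{\otimes r}\otimes_{H_r}\hat H_r\otimes_{H_r}(\mathbb C^\ell)^{\otimes r}.$$
Sending $z_j$ to $X_j$ makes $\Lambda^r$ a quotient of $E^{\otimes r}$.

We recall the following from [TU] and [U, §§3–4].

1. The map $E^{\otimes r}\to\Lambda^r$ is $U$-linear. The ordered wedges, in which the modes weakly increase, form a basis indexed as in the classical case. Straightening a wedge does not enlarge its range of modes.
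2. Let $|M\rangle$ be the wedge of all basis vectors of mode at least $M$. The vectors $u\wedge|M\rangle$ span a space with a basis of ordered semi-infinite wedges. The algebra $U$ acts on it through the coproduct, at levels $\ell$ and $n$.
3. A Heisenberg algebra acts, commuting with $U$. Its generator $B_m$ acts on wedges as the derivation extending multiplication by $z^m$.
4. Each generator of $U$, and each $B_m$, lowers the modes occurring in $|M\rangle$ by an amount bounded independently of $M$.

The structure constants are Laurent polynomials in $q$, so these statements hold for our value of $q$. Give $ez^m$ degree $-m-\frac12$. The semi-infinite wedge space then has the character of $F^{cl}$, and so it is the module $F$.

Let $s_i$ interchange the variables $z_i$ and $z_{i+1}$. Define
$$S(y)=\frac{(A^{-1}-yA)(A'^{-1}-yA')}{(1-q^2y)(1-q^{-2}y)},\qquad \sigma_i=S_i(z_i/z_{i+1})\,s_i .\tag{3.1}$$
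The two factors of the numerator commute, and each satisfies the Yang–Baxter equation. Also $S(y)S(1/y)=1$. Hence the $\sigma_i$ give an action of the symmetric group on rational functions with values in $W^{\otimes r}$.

**Lemma 3.1.** *The $\sigma_i$ commute with $U$. The kernel of $E^{\otimes r}\to\Lambda^r$ is the sum of the spaces $N_i=E^{\otimes r}\cap\ker(1+\sigma_i)$.*

**Proof.** The kernel is generated by relations between neighbouring factors, so we may take $r=2$. Put $y=z_1/z_2$ and $c(y)=\epsilon/(1-y)$. Bernstein's relation reads
$$Tf=(sf)T+c(y)(f-sf).$$
It shows that the kernel $N$ consists of the elements
$$(A-c(y))f-(A'-c(y))\,sf,\qquad f\in E^{\otimes2}.\tag{3.2}$$
We have
$$(A-c(y))(A-c(1/y))=\frac{(1-q^2y)(1-q^{-2}y)}{(1-y)^2},$$
and $S(y)$ is $(A-c(y))(A'-c(y))$ divided by this scalar. So (3.2) equals $(1-\sigma)(A-c(y))f$.

Over the field of symmetric rational functions, $N$ therefore spans $\ker(1+\sigma)$. As $H_2$ is semisimple, $\Lambda^2$ is a direct summand of a sum of copies of $\hat H_2$. It is thus torsion free over the symmetric Laurent polynomials, and $N=N_1$.

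Finally, $N$ is $U$-stable and spans all rational functions over $\mathbb C(z_1,z_2)$. The semilinear map $\sigma$ equals $-1$ on $N$, so it commutes with $U$. ∎

On $E^{\otimes r}$ define
$$D=1+\sigma_1+\sigma_1\sigma_2+\dots+\sigma_1\cdots\sigma_{r-1}.$$
The only denominators come from the factors $S(z_1/z_j)$, and we expand these in powers of $z_1$. Write $D=\sum_mz_1^mD_m$, with $D_m:E^{\otimes r}\to W\otimes E^{\otimes(r-1)}$.

**Lemma 3.2.** *The $D_m$ induce maps $F\to W\otimes F$. The series $\psi^-(z)=\sum_mD_mz^m$ is an intertwiner, and $[\psi^-(z),B_m]=z^m\psi^-(z)$.*

**Proof.** Let $f\in N_i$, and consider the terms $\sigma_1\cdots\sigma_{j-1}f$.

- The terms $j=i$ and $j=i+1$ cancel.
- For $j<i$ the term is killed by $1+\sigma_i$.
- For $j>i+1$ it is killed by $1+\sigma_{i+1}$, by the braid relations.

In the last two cases the operator does not involve $z_1$, so it kills each coefficient of the expansion. By Lemma 3.1, $D_m$ descends to $\Lambda^r$.

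The expansion can only raise the mode of the factor that is moved to the first place. Hence
$$D_m(u\wedge\eta)=D_m(u)\wedge\eta\quad\text{if all modes of }\eta\text{ exceed }m.\tag{3.3}$$
So $D_m$ is defined on $F$. On finite wedges, $D$ commutes with $U$ and with symmetric polynomials. By (3.3) and facts 2–4, the same relations hold on $u\wedge|M\rangle$ for large $M$. ∎

Let $e_\alpha$ be the basis of $W$. Let $\psi^+_\alpha(z)=\sum_m(e_\alpha z^m\wedge\ \cdot\ )\,z^{-m}$, regarded as a row vector. By facts 2 and 3 it is an intertwiner with values in the dual of $W$, and $[B_m,\psi^+(z)]=z^m\psi^+(z)$. After multiplication by $z^{\mp1/2}$, the series $\psi^\pm$ are fields in the sense of Section 1.

**Theorem 3.1.** *The fields $\psi^\pm$ form a quantum spinor representation, and $F$ is irreducible under them alone. With $d(z,w)=(w-q^2z)(w-q^{-2}z)$, they satisfy*
$$\psi_1^+(z)\psi_2^+(w)\,(wA^{-1}-zA)=\psi_1^+(w)\psi_2^+(z)\,(wA'-zA'^{-1}),\tag{3.4}$$
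$$d(z,w)\,\psi^-_\beta(w)\psi^-_\alpha(z)=d(z,w)\sum_{\gamma,\kappa}S(z/w)^{\alpha\beta}_{\gamma\kappa}\,\psi^-_\kappa(z)\psi^-_\gamma(w),\tag{3.5}$$
$$\psi^-_\alpha(z)\psi^+_\beta(w)-\sum_{\gamma,\kappa}S(z/w)^{\alpha\gamma}_{\beta\kappa}\,\psi^+_\gamma(w)\psi^-_\kappa(z)=\delta_{\alpha\beta}\,\delta(z/w).\tag{3.6}$$
*Here $S(e_\beta\otimes e_\kappa)=\sum S^{\alpha\gamma}_{\beta\kappa}e_\alpha\otimes e_\gamma$, and in (3.6) $S$ is expanded in powers of $z/w$.*

**Proof.** Relation (3.4) is the generating function of (3.2), applied to multiples of $1-z_1/z_2$.

For (3.5), factor $(1\otimes D)D$ as $1+\sigma_1$ times the sum over the $(2,r-2)$-shuffles. The latter sum has no pole in $z_1/z_2$. So after multiplication by $d(z_1,z_2)$, the expression $(1\otimes D)D$ is a Laurent series in $z_1,z_2$ that is fixed by $\sigma_1$. This is (3.5).

Relation (3.6) is the recursion $D(v\otimes u)=v\otimes u+\sigma_1(v\otimes Du)$.

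Clearing denominators and the delta function shows that all matrix elements of the products are rational and satisfy (1.2). This proves (a).

For (b), every vector is obtained from some $|M\rangle$ by applying $\psi^+$. We must show that every nonzero vector can be brought to all $|M\rangle$ with $M$ large.

Suppose that all factors of $u\in\Lambda^r$ have mode $m$, and that $\eta$ has only larger modes. Then only $S(0)=(AA')^{-1}$ contributes to $D_m(u\wedge\eta)$. Applying $D_m$ $r$ times acts on $u$ by
$$v\otimes v'\longmapsto\sum_wv\,\bar T_{w^{-1}}\otimes\bar T_w\,v',$$
where $\bar T_w$ is the standard basis of $H_r$ built from the $T_i^{-1}$. By Schur's orthogonality relations, this map is injective on $(\mathbb C^n)^{\otimes r}\otimes_{H_r}(\mathbb C^\ell)^{\otimes r}$.

Now take a nonzero vector of $F$, with smallest mode $m$. Let $r$ be the largest number of factors of mode $m$ in any of its terms. Some coordinate of the $r$-fold application of $D_m$ is then a nonzero vector with only larger modes. Repeating this, we reach $|M\rangle$ for every large $M$.

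For (c), note that $D_{-1}(ez^{-1}\wedge|0\rangle)=e\otimes|0\rangle$. The coordinates of $D_0|0\rangle$ are not all zero, so they span the irreducible space of degree $\frac12$ and charge $-1$. Wedging them with the vectors of mode $-1$ gives all states of degree 1 and charge 0. The opposite orders follow from locality and Lemma 1.2. ∎

On each irreducible summand of $F$, the fields $\psi^\pm$ are built from a level $\ell$ intertwiner, a level $n$ intertwiner and an exponential of the $B_m$. This is the quantum boson-fermion correspondence at level $\ell$.

## 4. Adjoint Fermions for $U_q(\hat{\mathfrak{sl}}(n))$

Let $G/K=SU(n)$ with $n\ge3$. Then $\mathfrak k=\mathfrak p=\mathfrak{sl}(n)$, and the level is $n$. Take $q=p^{1/4n}$, and let $V=\mathbb C^n$.

Write a dominant weight of level $n$ as $\lambda\in\mathbb Z^n$, and put $x_i=\lambda_i+n-i$. Then $x_1>\dots>x_n>x_1-2n$. We regard the $x_i$ as $n$ particles on the circle $\mathbb Z/2n$. A *step* $\lambda\to\mu=\lambda+\varepsilon_i$ moves one particle forward to an empty site.

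Let $\mathcal P$ be the set of $\lambda$ with $\sum\lambda_i=0$ that have exactly one particle in each antipodal pair $\{y,y+n\}$. These are the centers of the $2^{n-1}$ alcoves into which the hyperplanes $x_i-x_j\in n\mathbb Z$ cut the above region. By [CKMP],
$$F=\bigoplus_{\lambda\in\mathcal P}V(\lambda),$$
and the lowest degree of $V(\lambda)$ is half the number of hyperplanes separating $\lambda$ from $0$.

Suppose that a step $\lambda\to\mu$, with $\lambda\in\mathcal P$, arrives at the site $y$. Then both $y$ and $y+n$ are occupied in $\mu$. There is exactly one other step $\lambda'\to\mu$ with $\lambda'\in\mathcal P$, and it arrives at $y+n$. The alcoves of $\lambda$ and $\lambda'$ share a wall $H$, and every pair of adjacent alcoves arises in this way.

Fix a total order on the hyperplanes. Define an involution $M$ on the vector space spanned by these steps by
$$M(\lambda\to\mu)=(-1)^{N}(\lambda'\to\mu),\tag{4.1}$$
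where $N$ counts the hyperplanes that precede $H$ and separate $\lambda$ from $0$.

The module $V(\lambda)$ has a positive definite contravariant form for $e_i^*=q^{-1}f_iK_i$ [ZG]. Let $\mathcal H(\lambda)$ be its completion. The coproduct is a $*$-homomorphism, and $V_z$ is unitary for $|z|=1$. Each step gives an intertwiner $\Phi^\lambda_\mu(z):V(\mu)\to V(\lambda)\otimes V_z$, unique up to a scalar. We take $z=e^{it}$ with $t$ real, which fixes all fractional powers.

**Lemma 4.1.** *For any dominant $\lambda$ of level $n$, each $\Phi^\lambda_\mu(z)$ is a nonzero multiple of an isometry. The space $\mathcal H(\lambda)\otimes V$ is the orthogonal sum of their images.*

**Proof.** The adjoint of $\Phi^\lambda_\mu$, taken degree by degree, is an intertwiner $V(\lambda)\to V(\mu)\otimes V^*$. So $\|\Phi^\lambda_\mu v\|^2$ is the value at $x=1$ of a two-point function.

On $V\otimes V$, the universal R-matrix is $\check R(x)$ times a constant multiple of
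$$\frac{(q^2x;q^{2n})_\infty(q^{2n-2}x;q^{2n})_\infty}{(x;q^{2n})_\infty(q^{2n}x;q^{2n})_\infty}.$$
Hence it and its inverse are holomorphic for $|x|<q^2$. The corresponding matrices for $V^*\otimes V$ are partial transposes of these, with the argument shifted by at most $q^{\pm2n}$. They are therefore holomorphic for $|x|<q^{2n+2}$.

By (1.3), the two-point function converges for $|x|<q^{2n+2}/p=q^{2-2n}$, and this disc contains $1$. The other matrix elements are combinations of its coordinates with Laurent polynomial coefficients. So $\Phi^\lambda_\mu v\in\mathcal H(\lambda)\otimes V$ for all $v\in V(\mu)$.

An absolutely convergent product of intertwiners is an intertwiner. Hence $\langle\Phi^\lambda_\mu v,\Phi^\lambda_{\mu'}v'\rangle$ is a contravariant pairing. It is a positive multiple of the given form if $\mu=\mu'$, and zero otherwise.

The orthogonal projections onto the images are linearly independent intertwiners $V(\lambda)\to V(\lambda)\otimes V\otimes V^*$. The leading term of any such intertwiner lies in the $n$-dimensional zero weight space. It satisfies one linear condition for each $i\in\{0,\dots,n-1\}$ with $\lambda(h_i)=0$, and these conditions are independent.

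So the space of such intertwiners has dimension equal to the number of $i$ with $\lambda(h_i)>0$. This is the number of steps from $\lambda$. The identity is therefore a combination of the projections, and hence it is their sum. ∎

A *path* is a pair of steps $\lambda\to\mu\to\nu$. If the steps arrive at $y_1$ and $y_2$, put $a=y_1-y_2\in\mathbb Z/2n$. The two steps can be made in the opposite order exactly when $a\ne\pm1$. Call this operation $\tau$; it changes $a$ to $-a$. Put
$$\Phi^{(2)}(z,w)=\bigoplus_{\text{paths}}(\Phi^\lambda_\mu(z)\otimes1)\,\Phi^\mu_\nu(w).$$
By Lemma 4.1 this operator is bounded and invertible. Let
$$[u]=q^{u^2/2n-u}(q^{2u};p)_\infty(pq^{-2u};p)_\infty,\qquad b(a)=\frac{\sqrt{[a+1][a-1]}}{|[a]|}.$$
The function $[u]$ is odd and satisfies $[u+2n]=-[u]$. Note that $b(\pm1)=0$.

The next statement is the known identification of the connection matrix with the face weights of [JMO]; see [FR], [DJO] and [Ko].

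**Proposition 4.1.** *The $\Phi^\lambda_\mu$ can be normalized so that, with $\check R:V_z\otimes V_w\to V_w\otimes V_z$ and a scalar function $s(u)$,*
$$\check R\,\Phi^{(2)}(z,w)=s(u)\,\Phi^{(2)}(w,z)\,C(u),\qquad C(u)=\frac{[a-u]}{[a]}+\frac{[u]}{[1]}\,b(a)\,\tau.\tag{4.2}$$
*Here $z/w=q^{\pm2u}$, with a fixed sign that plays no role, and $C(u)C(-u)=[1+u][1-u]/[1]^2$.*

The formulas in [Ko] are stated for generic weights, and they apply here. Indeed, for steps of particles $i\ne j$ the q-KZ equation is Heine's hypergeometric equation. Its parameters depend only on $x_i-x_j$, and it is nonresonant because $x_i-x_j\notin2n\mathbb Z$. The two off-diagonal entries are made equal to $b(a)[u]/[1]$ by rescaling the step of particle $i$ by a factor $\prod_{j>i}g_{ij}(x_i-x_j)$.

Since the $\Phi^\lambda_\mu$ are bounded, (4.2) is an identity of operators on the unit circle, outside a discrete set of $u$.

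Let $M$ act on the first step of the paths that start in $\mathcal P$. It changes $a$ to $a+n$. For such paths $a\not\equiv0\pmod n$, because both $y_1$ and $y_1+n$ are occupied in $\mu$.

**Lemma 4.2.** *On the paths that start in $\mathcal P$,*
$$M\,C(u)^{-1}M\,C(u)+C(u)^{-1}M\,C(u)\,M=f(u),\qquad f(u)=\frac{[1]^2\,[n]\,[2u]}{[1+u]\,[1-u]\,[u]\,[u+n]} .$$

**Proof.** Put $\alpha_\pm=[a\mp u]/[a]$ and $\beta=[u]/[1]$. Let a prime denote the shift $a\mapsto a+n$. Then
$$\tau\alpha_\pm=\alpha_\mp\tau,\qquad \tau b=b\tau,\qquad M\alpha_\pm=\alpha'_\pm M,\qquad Mb=b'M.$$
For $Y=C(u)MC(-u)$ these rules give
$$Y=\alpha_+\alpha'_-M+\beta\,(b\alpha'_+\,\tau M-b'\alpha_+\,M\tau)-\beta^2bb'\,\tau M\tau .$$
In the anticommutator with $M$ the middle terms cancel:
$$MY+YM=\alpha_+\alpha'_-+\alpha'_+\alpha_--\beta^2bb'\,(M\,\tau M\tau+\tau M\tau\,M).\tag{4.3}$$

We claim that the last term vanishes. If $a\equiv\pm1\pmod n$, then $bb'=0$. Otherwise the two steps involve disjoint pairs of residues modulo $n$. The operator $M$ replaces $y_1$ by $y_1+n$, and $\tau M\tau$ replaces $y_2$ by $y_2+n$. The four starting points form a square of alcoves, cut out by two hyperplanes. Exactly one of these hyperplanes precedes the other. By (4.1), the product of the four signs around the square is $-1$. So $M$ and $\tau M\tau$ anticommute.

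The remaining part of (4.3) is
$$\frac{[a-u][a+n+u]+[a+u][a+n-u]}{[a]\,[a+n]} .$$
This is an elliptic function of $a$, invariant under $a\mapsto a+n$. Its numerator vanishes at $a=0$, since $[n-u]=[n+u]$. It thus has no poles and is constant. Its value at $a=u$ is $[n][2u]/([u][u+n])$. Dividing by $C(u)C(-u)$ and replacing $u$ by $-u$ gives the lemma, because $f$ is even. ∎

Let $\Phi(z)$ be the direct sum of the $\Phi^\lambda_\mu(z)$ over all steps from $\mathcal P$. Define a bounded involution of $\bigoplus_{\lambda\in\mathcal P}\mathcal H(\lambda)\otimes V$ by
$$\chi(z)=\Phi(z)\,M\,\Phi(z)^{-1}.\tag{4.4}$$
By Lemma 4.1 it is a finite sum of absolutely convergent products of intertwiners and their adjoints. Also $\chi(z)=z^{L_0}\chi(1)z^{-L_0}$, and the degrees of adjacent summands differ by $\frac12$. So $\chi$ is an intertwiner $F\to F\otimes\operatorname{End}(V)_z$ with modes in $\mathbb Z+\frac12$.

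The scalar matrices form a submodule of $\operatorname{End}(V)=V\otimes V^*$. The quotient $W$ is the adjoint module of $U_q(\mathfrak{sl}(n))$. Let $\psi(z)$ be the image of $\chi(z)$ in this quotient.

**Theorem 4.1.** *The field $\psi$ is a quantum spinor representation for $SU(n)$. With $R=P\check R$, where $P$ is the permutation, we have for $|z|=|w|=1$*
$$\chi_1(z)\,R^{-1}\chi_2(w)R+R^{-1}\chi_2(w)R\,\chi_1(z)=f(u).\tag{4.5}$$

**Proof.** By (4.4) and (4.2),
$$\chi_1(z)\,\Phi^{(2)}(z,w)=\Phi^{(2)}(z,w)\,M,$$
$$R^{-1}\chi_2(w)R\;\Phi^{(2)}(z,w)=\Phi^{(2)}(z,w)\,C(u)^{-1}MC(u).$$
Since $\Phi^{(2)}$ is invertible, (4.5) follows from Lemma 4.2.

Define two maps from $\operatorname{End}(V)^{\otimes2}$ to $\operatorname{End}(V\otimes V)$, both rational in $z/w$:
$$\xi(X\otimes Y)=X_1R^{-1}Y_2R,\qquad \zeta(Y\otimes X)=R^{-1}Y_2R\,X_1 .$$
The map $\xi$ is generically invertible, because the partial transpose of $R^{-1}$ is. As $\xi(1\otimes1)=1$, equation (4.5) becomes
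$$\chi(z)\chi(w)=-\xi^{-1}\zeta\,\big(\chi(w)\chi(z)\big)+f(u)\,1\otimes1 .$$
The map $\xi^{-1}\zeta$ sends $1\otimes X$ to $X\otimes1$ and $Y\otimes1$ to $1\otimes Y$. It therefore descends to $W\otimes W$, where the last term disappears.

So $\psi$ satisfies (1.2) on the unit circle, with a rational matrix $S$. Clear the denominator and compare Fourier coefficients. The relation then holds for formal series, and the matrix elements are rational up to a factor $(zw)^{1/2}$. This proves (a).

For adjacent $\lambda,\lambda'$, the component of $\chi$ from $V(\lambda)$ to $V(\lambda')$ is nonzero by (4.4). It cannot take values in the scalar matrices, since the two modules are not isomorphic. Hence the component of $\psi$ is nonzero too. The summands of $F$ are pairwise nonisomorphic and the alcove graph is connected, which gives (b).

The vacuum, and every summand of lowest degree 1, is adjacent to the unique summand of lowest degree $\frac12$. So (c) follows from Lemma 1.2. ∎

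**Proof of the Main Theorem.** Necessity is Corollary 2.1. The Grassmannians, including $S^2$, are covered by Theorem 3.1. The groups $SU(n)$, $n\ge3$, are covered by Theorem 4.1.

For $S^N$ with $N\geq 3$, including $SU(2)=S^3$, the result is known. Here $F$ has two summands and no highest weight vector of degree 1. The field is the sum of the two vector intertwiners between the summands. Each product has a single intermediate module, and a diagram automorphism interchanges the summands. So the connection formula of [FR] gives (1.2), with the same matrix on both summands. The explicit relations are in [Di2] and [DaO], and for $N=3,4$ in [IIJMNT]. Condition (b) is clear, and (c) follows from Lemma 1.2. ∎

## Discussion

The method of intertwiners reaches every positive level of $\hat{\mathfrak{gl}}(n)$ and the adjoint fermions of $\mathfrak{sl}(n)$. It cannot deform vertex operator algebras in general, since it already fails for most of the free fermion theories.

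The smallest failure is $SU(3)/SO(3)$, with five fermions of spin 2 for $\hat{\mathfrak{sl}}(2)$ at level 10. The two-point functions compared in Theorem 2.1 have connection factors whose ratio is
$$\prod_{j=1}^3\frac{[j+u]}{[j-u]},$$
with theta functions of period 12. Locality requires this ratio to be 1. For fixed $x\ne1$ on the unit circle, it differs from 1 by $O(e^{-c/|\log p|})$ as $p\to1$. So this obstruction cannot be seen in an expansion in powers of $\log q$.

The theorem concerns the one parameter deformation (1.1) and fermions with values in minimal deformations. We have not treated unrelated parameters on the simple factors of $\mathfrak k$, or fields with values in nonminimal modules.

## References

- [CKMP] P. Cellini, V. Kac, P. Möseneder Frajria, P. Papi, Decomposition rules for conformal pairs associated to symmetric spaces and abelian subalgebras of $\mathbb Z_2$-graded Lie algebras, Adv. Math. 207 (2006).
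- [CP] V. Chari, A. Pressley, Quantum affine algebras, Comm. Math. Phys. 142 (1991).
- [DaO] B. Davies, M. Okado, Excitation spectra of spin models constructed from quantized affine algebras of type $B_n^{(1)}$, $D_n^{(1)}$, hep-th/9506201.
- [DF] J. Ding, I. Frenkel, Spinor and oscillator representations of quantum groups, Progr. Math. 123 (1994).
- [Di1] J. Ding, Spinor representations of $U_q(\hat{\mathfrak{gl}}(n))$ and quantum boson-fermion correspondence, q-alg/9510014.
- [Di2] J. Ding, Spinor representations of $U_q(\hat{\mathfrak o}(N))$, q-alg/9602021.
- [DJO] E. Date, M. Jimbo, M. Okado, Crystal base and q-vertex operators, Comm. Math. Phys. 155 (1993).
- [EK] P. Etingof, D. Kazhdan, Quantization of Lie bialgebras V, Selecta Math. 6 (2000).
- [ES] C. Edie-Michell, N. Snyder, Interpolation categories for conformal embeddings, arXiv:2503.13641.
- [EW] C. Edie-Michell, H. Wenzl, Hecke-Clifford algebras at roots of unity and conformal embeddings, arXiv:2504.07201.
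- [F] I. Frenkel, Spinor representations of affine Lie algebras, Proc. Nat. Acad. Sci. USA 77 (1980).
- [FM] E. Frenkel, E. Mukhin, Combinatorics of q-characters of finite-dimensional representations of quantum affine algebras, Comm. Math. Phys. 216 (2001).
- [FR] I. Frenkel, N. Reshetikhin, Quantum affine algebras and holonomic difference equations, Comm. Math. Phys. 146 (1992).
- [GNO] P. Goddard, W. Nahm, D. Olive, Symmetric spaces, Sugawara's energy momentum tensor in two dimensions and free fermions, Phys. Lett. B 160 (1985).
- [H] T. Hayashi, Q-analogues of Clifford and Weyl algebras, Comm. Math. Phys. 127 (1990).
- [IIJMNT] M. Idzumi, K. Iohara, M. Jimbo, T. Miwa, T. Nakashima, T. Tokihiro, Quantum affine symmetry in vertex models, hep-th/9208066.
- [JM] M. Jimbo, T. Miwa, Algebraic Analysis of Solvable Lattice Models, AMS, 1995.
- [JMO] M. Jimbo, T. Miwa, M. Okado, Solvable lattice models whose states are dominant integral weights of $A_{n-1}^{(1)}$, Lett. Math. Phys. 14 (1987).
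- [Ka] M. Kashiwara, On level-zero representations of quantized affine algebras, Duke Math. J. 112 (2002).
- [KMS] M. Kashiwara, T. Miwa, E. Stern, Decomposition of q-deformed Fock spaces, Selecta Math. 1 (1995).
- [Ko] H. Konno, Dynamical R matrices of elliptic quantum groups and connection matrices for the q-KZ equations, SIGMA 2 (2006), 091.
- [KP] V. Kac, D. Peterson, Spin and wedge representations of infinite-dimensional Lie algebras and groups, Proc. Nat. Acad. Sci. USA 78 (1981).
- [L] G. Lusztig, Quantum deformations of certain simple modules over enveloping algebras, Adv. Math. 70 (1988).
- [T] T. Tanisaki, Characters of integrable highest weight modules over a quantum group, arXiv preprint.
- [TU] K. Takemura, D. Uglov, Representations of the quantum toroidal algebra on highest weight modules of the quantum affine algebra of type $\mathfrak{gl}_N$, Publ. RIMS 35 (1999).
- [U] D. Uglov, Canonical bases of higher-level q-deformed Fock spaces and Kazhdan-Lusztig polynomials, math/9905196.
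- [Z] S. Zwicknagl, R-matrix Poisson algebras and their deformations, Adv. Math. 220 (2009).
- [ZG] Y.-Z. Zhang, M. Gould, Unitarity and complete reducibility of certain modules over quantized affine Lie algebras, hep-th/9303096.
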